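\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[text={6.8in,9in},centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}{Hypothesis}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newcommand{\Kn}{K_{\mathrm{crit},n}}
\newcommand{\Kc}{K_{\mathrm{crit}}}
\newcommand{\Kr}{K_{\mathrm{reg}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}

\title{The critical coupling of large Kuramoto networks\\ without a spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

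\begin{abstract}
Bramburger and Holzer showed that a nondegenerate saddle-node bifurcation of the graphon Kuramoto equation persists in large finite networks, provided that the zero eigenvalue is simple and isolated. They conjectured that the conclusion survives when the essential spectrum reaches zero, as it does for uniform frequencies on Erd\H{o}s--R\'enyi graphs. We prove that on these graphs, for every continuous frequency profile, the first synchronous state is unique, is born in a nondegenerate saddle-node, and converges uniformly to the continuum state. For general graphons we prove that the end point of a stable branch persists with no gap, simplicity or nondegeneracy assumption, and that it is a nondegenerate saddle-node for almost every frequency vector. We also give a variational formula for the limit of the global critical coupling. It holds for every graphon and a residual set of frequency profiles, and for all profiles if the graphon is close to rank one. An example shows that it can fail for a continuous positive graphon. The results for general graphons allow any average degree that grows faster than $\log n$.
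\end{abstract}

\section{Introduction}

Whether a network of oscillators can lock to a common frequency is a basic question in models of neural tissue and of power grids. Its standard mathematical setting is the Kuramoto model \cite{Ku}
\begin{equation}\label{Kuramoto}
\dot\theta_j=\omega_j+\frac Kn\sum_{k=1}^nA_{jk}\sin(\theta_k-\theta_j),\qquad j=1,\dots,n,
\end{equation}
with a symmetric nonnegative matrix $A$. A solution is \emph{synchronous} if all phases rotate at the same constant speed. The \emph{critical coupling} $\Kn$ is the infimum of the couplings $K>0$ that admit such a solution. For complete graphs and rank-one couplings the problem reduces to a scalar equation and is well understood \cite{MS,VM,BDP,DB,CHHM,GGA}, with precise results for evenly spaced frequencies in \cite{OS,Y1}. For other networks there are sufficient conditions for synchrony \cite{DCB,Ling} and a formula for the sensitivity of a given saddle-node to a new edge \cite{AFHSU}. Identical oscillators on random graphs are understood down to the connectivity threshold \cite{ABKSST}.

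For large $n$ it is natural to compare \eqref{Kuramoto} with the graphon equation
\begin{equation}\label{Graphon}
\partial_t\theta(x,t)=\Omega(x)+K\int_0^1W(x,y)\sin(\theta(y,t)-\theta(x,t))\,dy .
\end{equation}
Ermentrout \cite{Er} computed its locking threshold for constant $W$, and Yagasaki \cite{Y2} studied this limit for random frequencies on uniform dense and sparse graphs. The closest work to ours is that of Bramburger and Holzer \cite{BH}, which builds on \cite{BHW}. Their Theorem~3.3 transfers a nondegenerate saddle-node of \eqref{Graphon} with a simple isolated zero eigenvalue to large dense networks. That theorem is local, so it bounds $\Kn$ only from above. It also excludes uniform frequencies on Erd\H{o}s--R\'enyi graphs, where the essential spectrum touches zero at onset. On the basis of simulations, Bramburger and Holzer conjectured that the conclusion holds there too.

The statement one would most like is that $\Kn$ converges to a critical coupling of \eqref{Graphon} for every $W$ and $\Omega$, and that stable synchrony is born in a saddle-node. We prove the following.
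\begin{enumerate}
\item For every graphon and a residual set of $\Omega$, the critical coupling converges to the value of a variational problem. For graphons close to rank one this holds for every $\Omega$.
\item Convergence for all $W$ and $\Omega$ is false, even for continuous positive $W$.
\item The end point of a stable branch of \eqref{Graphon} persists whatever the spectrum at zero looks like. For almost every frequency vector it becomes a nondegenerate saddle-node.
\item On dense Erd\H{o}s--R\'enyi networks the whole statement holds for every $\Omega$. There is a single nondegenerate saddle-node, below which the network has no synchronous state at all.
\end{enumerate}
The first and third results also cover sparse networks with average degree $\gg\log n$.

Several of our tools are borrowed. The relaxation behind the variational problem is a Young measure construction. The linear estimate in Lemma~\ref{lem:persist} is the collectively compact argument of \cite{An}, which is related to the second-iterate method of \cite{BHW}. Its sparse part is a leave-one-out argument in the style of \cite{ZB}. Lemma~\ref{lem:dense} adapts the observation of Hartman and Nirenberg \cite{HN} that gradient maps of constant rank have affine level sets. The Hermitian form in \S\ref{sec:cert} is a semidefinite dual certificate of the kind used for power flow \cite{LL} and angular synchronization \cite{BBS}.

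Section~\ref{sec:graphons} describes the networks, Section~\ref{sec:results} states the results, and Section~\ref{sec:ER} applies them to Erd\H{o}s--R\'enyi graphs. Sections~\ref{sec:proof1}--\ref{sec:proof4} contain the proofs, and Section~\ref{sec:disc} lists what remains open.

\section{Graphons}\label{sec:graphons}

A graphon is a symmetric measurable function $W:[0,1]^2\to[0,1]$. We write $Tg(x)=\int W(x,y)g(y)\,dy$. Functions on $[0,1]$ are complex valued unless stated otherwise, and $L^2$ is a real Hilbert space with $\langle f,g\rangle=\Re\int f\bar g$. Vectors in $\C^n$ are identified with step functions on the cells $[\frac{j-1}n,\frac jn)$. A matrix $A$ with entries in $[0,1]$ then becomes a step graphon $W_n$ with operator $T_n$. Loops do not affect \eqref{Kuramoto}, so we take $A_{jj}=0$. The cut norm is $\|U\|_\square=\sup_{S,S'}|\int_{S\times S'}U|$. If $|U|\le1$, the operator with kernel $U$ has norm at most $C\|U\|_\square^{1/2}$ on $L^2$ \cite[Lemma~E.6]{Ja}.

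We call the networks $W_n$ \emph{dense}. To obtain \emph{diluted} networks, fix $p_n\in(0,1]$ with $np_n/\log n\to\infty$. Independently for $j<k$, replace $A_{jk}=A_{kj}$ by $1/p_n$ with probability $p_nA_{jk}$, and by $0$ otherwise. We write $\hat T_n$ for the operator of the network under study, so that $\hat T_n=T_n$ in the dense case. The entries of the matrix $\Delta=\hat T_n-T_n$ are centred, bounded by $1/(np_n)$, and have variance at most $1/(n^2p_n)$. By the scalar and matrix Bernstein inequalities \cite[Theorem~1.4]{Tr}, there is $\eps_n=C\sqrt{\log n/(np_n)}\to0$ such that, for fixed $y\in\C^n$ and $j$, the bounds
\begin{equation}\label{Bernstein}
\|\Delta\|_{2\to2}\le\eps_n,\qquad |(\Delta y)_j|\le\eps_n\|y\|_\infty
\end{equation}
hold with probability $1-O(n^{-3})$. In particular, almost surely the first bound holds for all large $n$.

The main examples are sampled networks. Let $x_1\le\dots\le x_n$ be ordered independent uniform points of $[0,1]$, and put $\omega_j=\Omega(x_j)$. The weighted graph $\mathbb H(n,W)$ has $A_{jk}=W(x_j,x_k)$ for $j\ne k$. Its dilution with $p_n=1$ is the simple graph $\mathbb G(n,W)$.

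\section{Main Results}\label{sec:results}

We pass to a rotating frame, so that $\Omega$ and the frequency vector $\Omega_n$ have mean zero. Let $X$ be the Banach space of real continuous functions of mean zero.

\begin{hyp}\label{hyp1}
We have $\Omega\in X\setminus\{0\}$, the map $x\mapsto W(x,\cdot)$ is continuous from $[0,1]$ to $L^1$, and
\[
\|\Omega_n-\Omega\|_\infty\to0,\qquad\|W_n-W\|_\square\to0,\qquad\|T_n1_J-T1_J\|_\infty\to0\quad\text{for every interval }J.
\]
\end{hyp}

In \cite{BH} the last condition is stated only for $J=[0,1]$. Remark~\ref{rmk:degree} shows that this is not enough. Appendix~\ref{app} checks that $\mathbb H(n,W)$ and $\mathbb G(n,W)$ satisfy the three limits in probability. Hence the results below hold for them with probability tending to one, and with limits in probability. Hypothesis~\ref{hyp1} implies that $T:L^2\to C[0,1]$ is compact and that
\begin{equation}\label{conv}
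\|T_n\|_{1\to\infty}\le1,\qquad\|T_n-T\|_{2\to2}\to0,\qquad\|T_ng_n-Tg\|_\infty\to0\ \text{ whenever }g_n\to g\text{ in }L^1.
\end{equation}
The last assertion follows from the first by approximating $g$ with step functions.

For a bounded function $m$, call $Tm$ its \emph{field} and put
\[
\Phi(m)=\Im\big(m\,\overline{Tm}\big).
\]
By symmetry of $W$, $\int\Phi(m)=0$. A synchronous solution of \eqref{Graphon} is the same as a function $z=e^{iu}$ with $K\Phi(z)=\Omega$. We call such a $z$ a \emph{state} at coupling $K$. States of \eqref{Kuramoto} solve $K\Phi_n(z)=\Omega_n$, where $\Phi_n$ is built from $\hat T_n$. Weak limits of states need not have modulus one, so we define
\begin{equation}\label{Kcrit}
\Kc=\inf\{\|m\|_\infty^2:\ \Phi(m)=\Omega\}=\inf\{K:\ K\Phi(m)=\Omega\text{ for some }|m|\le1\}.
\end{equation}
Since $T$ is compact, $\Phi$ is weak-$*$ continuous on bounded sets. The infimum is therefore attained when it is finite.

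Suppose that $h=Tm$ has no zeros, and write $h=\varrho e^{i\psi}$ and $m=(\mu+i\beta)e^{i\psi}$. Then $m=Z_0(h,\Phi(m),\mu)$, where $Z_0(h,f,\mu)=(\mu+if/|h|)h/|h|$. The derivative $B_0=\partial_hZ_0$ acts pointwise by
\begin{equation}\label{B0}
B_0\big((k_1+ik_2)e^{i\psi}\big)=\varrho^{-1}e^{i\psi}\big(-\beta k_2+i(\mu k_2-\beta k_1)\big).
\end{equation}
Rotation invariance gives $TB_0(ih)=ih$. We call $m$ \emph{regular} if $h$ has no zeros and $\ker(I-TB_0)=\R\,ih$. Let $\Kr\ge\Kc$ be the first infimum in \eqref{Kcrit} restricted to regular $m$.

\begin{thm}\label{thm:global}
Assume Hypothesis~\ref{hyp1}. For dense networks, and almost surely for diluted networks,
\[
\Kc\le\liminf_{n\to\infty}\Kn\le\limsup_{n\to\infty}\Kn\le\Kr .
\]
Moreover $\Kr=\Kc$, and hence $\Kn\to\Kc$, in each of the following cases.
\begin{enumerate}
\item[(a)] $W$ is arbitrary and $\Omega$ lies in a residual subset of $X$ that depends only on $W$.
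\item[(b)] $\Omega$ is arbitrary and $|W(x,y)/(w(x)w(y))-1|\le\eps_0$ for some continuous $w>0$. Here $\eps_0>0$ is an absolute constant.
\end{enumerate}
\end{thm}

When $\Kr=\Kc$, this number is also the infimum of the couplings at which \eqref{Graphon} itself has a state; see Remark~\ref{rmk:pure}. The exceptional set in (a) cannot be removed.

\begin{thm}\label{thm:counter}
There are a continuous graphon $W>0$, a profile $\Omega\in X$ and $\delta>0$ such that \eqref{Graphon} has a state at $K=1$, while the networks $\mathbb H(n,W)$ satisfy
\[
\liminf_{n\to\infty}\mathbb P(\Kn\ge1+\delta)\ge\tfrac12 .
\]
\end{thm}

We next turn to bifurcations. The linearization at a state $z=e^{iu}$ is $-KH$, where, for real $v$,
\[
Hv=\int W(x,y)\cos(u(x)-u(y))(v(x)-v(y))\,dy=Qv-\Re\big(\bar z\,T(zv)\big),\qquad Q=\Re\big(z\,\overline{Tz}\big).
\]
The state is \emph{semistable} if $H\ge0$. It is \emph{stable} if $H\ge c>0$ on the functions of mean zero. The same definitions apply to finite networks. A semistable state of a finite network is a \emph{nondegenerate saddle-node} if $\ker H=\operatorname{span}\{1,v\}$ with
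\begin{equation}\label{SN}
\int v\,\Omega_n\ne0,\qquad\sum_{j,k}A_{jk}\sin(u_j-u_k)(v_j-v_k)^3\ne0 .
\end{equation}
These are the usual conditions under which, modulo rotations, the nearby states form a smooth curve with a quadratic turning point in $K$. We write $\dist(z,z')=\min_\phi\|z-e^{i\phi}z'\|_2$.

\begin{hyp}\label{hyp2}
Equation \eqref{Graphon} has a state $z^*$ at a coupling $K^*$, with $Tz^*$ nowhere zero, such that:
\begin{enumerate}
\item[(i)] $(z^*,K^*)$ is a limit in $L^2\times\R$ of stable states;
\item[(ii)] for some $\delta>0$, the pair $(z^*,K^*)$ is, up to rotation, the only semistable state $(z,K)$ with $\dist(z,z^*)\le\delta$ and $K^*-\delta\le K\le K^*$.
\end{enumerate}
\end{hyp}

This says that a stable branch ends at an isolated point. It allows $\min Q=0$, a kernel of any dimension, and any degeneracy of the nonlinear terms. It follows from Hypothesis~2 of \cite{BH}. Indeed, there $\min Q>0$, and formula \eqref{Z} below with $s=1$ shows that semistable states near $z^*$ in $L^2$ are continuous and uniformly near $z^*$. The saddle-node normal form then describes all of them.

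\begin{thm}\label{thm:local}
Assume Hypotheses~\ref{hyp1} and~\ref{hyp2}. For dense networks, and almost surely for diluted networks, the following holds for all large $n$. There is a branch of stable states which, as $K$ decreases, loses stability at a point $(z_n^*,K_n^*)$, and
\[
K_n^*\to K^*,\qquad\dist(z_n^*,z^*)\to0 .
\]
In the dense case, suitable rotations of $z_n^*$ converge uniformly. The point $(z_n^*,K_n^*)$ is a nondegenerate saddle-node unless $\Omega_n$ lies in a Lebesgue null set of mean-zero vectors that depends only on the adjacency matrix.
\end{thm}

The adjacency matrix of $\mathbb G(n,W)$, or of any dilution, takes finitely many values. So if the sampled frequencies have a density, the null set is almost surely avoided.

For constant graphons no exceptional sets are needed. Following Ermentrout \cite{Er}, for $q\ge\|\Omega\|_\infty$ we put
\[
u_q=\arcsin(\Omega/q),\qquad r(q)=\int\cos u_q,\qquad\gamma(q)=r(q)/q .
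\]
Lemma~\ref{lem:ER} shows that $\gamma$ has a unique maximizer $q^*$.

\begin{thm}\label{thm:ER}
Assume Hypothesis~\ref{hyp1} with $W\equiv p\in(0,1]$. For all large $n$ the dense networks have the following properties.
\begin{enumerate}
\item[(i)] A state exists if and only if $K\ge\Kn$, and a stable state exists if and only if $K>\Kn$.
\item[(ii)] At $K=\Kn$ there is exactly one state $z_n^*$ up to rotation, and it is a nondegenerate saddle-node.
\item[(iii)] $\Kn\to1/(p\gamma(q^*))$, and suitable rotations of $z_n^*$ converge uniformly to $\exp(iu_{q^*})$.
\end{enumerate}
\end{thm}

The essential spectrum case of \cite{BH} is the case $q^*=\|\Omega\|_\infty$.

\section{Applications to Erd\H{o}s--R\'enyi Networks}\label{sec:ER}

\subsection{The Continuum Threshold}

The value of $p$ only rescales $K$, so we take $W\equiv1$. The threshold below is Ermentrout's, and the stability criterion appears in \cite{MS} and \cite[Lemma~4.2]{BH} in related forms. We give the argument because we need it for relaxed solutions and for profiles without symmetry.

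\begin{lem}\label{lem:ER}
Let $W\equiv1$. The function $\gamma$ has a unique maximizer $q^*$, and $\Kc=1/\gamma(q^*)$. Up to rotation, $z^*=\exp(iu_{q^*})$ is the only solution of $\Kc\Phi(m)=\Omega$ with $|m|\le1$. For $q>q^*$, the function $\exp(iu_q)$ is a stable state at $K=1/\gamma(q)$. In particular, Hypothesis~\ref{hyp2} holds with $K^*=\Kc$.
\end{lem}

\begin{proof}
Let $K\Phi(m)=\Omega$ with $|m|\le1$. Rotate so that $\int m\ge0$, and put $q=K\int m$. Then $\Im m=\Omega/q$, so $q\ge\|\Omega\|_\infty$ and $q/K=\int\Re m\le r(q)$. Thus $1/K\le\gamma(q)$, with equality only for $m=\exp(iu_q)$. Conversely, $\exp(iu_q)$ is a state at $K=1/\gamma(q)$, because $\int\Omega=0$.

In the variable $a=q^{-2}$ we have $\gamma=\int\sqrt{a-a^2\Omega^2}$. This is strictly concave and vanishes at $a=0$. So the maximizer is unique, and for $q>q^*$, writing $u=u_q$,
\[
g:=-q^2\gamma'(q)=r(q)-\int\frac{\sin^2u}{\cos u}>0 .
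\]
Adding a constant to $v$, we may assume $\int v\cos u=0$. The Cauchy--Schwarz inequality then gives
\[
\langle v,Hv\rangle=r(q)\int v^2\cos u-\Big(\int v\sin u\Big)^2\ge g\int v^2\cos u .
\]
Since $\min\cos u>0$, the state is stable.
\end{proof}

We record for later use that, for $q>q^*$,
\begin{equation}\label{tan}
H\tan u_q=g\sin u_q .
\end{equation}

\subsection{Dense and Sparse Random Graphs}

\begin{cor}\label{cor}
Let the frequencies be independent, with a common law whose support is a nondegenerate compact interval. Let $\Omega$ be its centred quantile function, and let $A$ be the adjacency matrix of an independent Erd\H{o}s--R\'enyi graph with edge probability $p_n$.
\begin{enumerate}
\item[(i)] If $p_n=p$ is fixed, then parts (i) and (ii) of Theorem~\ref{thm:ER} hold with probability tending to one, and part (iii) holds in probability.
\item[(ii)] If $np_n/\log n\to\infty$, then $p_n\Kn\to1/\gamma(q^*)$ in probability. If the law also has a density, then with probability tending to one a stable branch ends in a nondegenerate saddle-node at a coupling $K_n^*$, and $p_nK_n^*$ has the same limit.
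\end{enumerate}
\end{cor}

\begin{proof}
The quantile function is continuous, so (i) follows from Theorem~\ref{thm:ER}. For (ii), note that $A/p_n$ is a dilution of the complete graph. Apply Theorem~\ref{thm:global}(b), Theorem~\ref{thm:local} and Lemma~\ref{lem:ER}.
\end{proof}

The order $\log n/n$ in (ii) cannot be lowered. Below the connectivity threshold there are isolated oscillators, and with a continuous law these prevent synchrony. For uniform frequencies on $[-1,1]$ one has $q^*=1$ and $\gamma(q^*)=\pi/4$ \cite{Er}. So the corollary proves the limit $4/(\pi p)$ that was observed numerically in \cite[\S4.2]{BH}.

\begin{rmk}\label{rmk:degree}
Convergence of total degrees is not sufficient. Take $W\equiv\frac12$ and $\Omega=2x-1$. In a sequence satisfying Hypothesis~\ref{hyp1}, rewire vertex $n$ so that its neighbours are the vertices in $[0,\frac14]\cup[\frac34,1]$. Cut norm and total degrees still converge. Suppose that states exist at couplings tending to $8/\pi$. By the argument of \S\ref{sec:bounds} and Lemma~\ref{lem:ER}, after rotation they converge weakly to $z^*$. They converge in $L^2$ as well, since $|z^*|=1$. The field at vertex $n$ then tends to $\pi/6-\sqrt3/8$. This is less than the value $\pi/8$ needed to lock that vertex, a contradiction. The proof in \cite{BH} uses uniform convergence of $T_ng$ for continuous $g$, which is equivalent to the last condition in Hypothesis~\ref{hyp1}.
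\end{rmk}

\section{Proof of Theorem~\ref{thm:global}}\label{sec:proof1}

\subsection{Persistence of Relaxed States}

For $h\ne0$ and $|f|\le|h|$, the points $m$ of the closed unit disc with $\Im(m\bar h)=f$ form the chord
\begin{equation}\label{Z}
Z(h,f,s)=\frac h{|h|^2}\Big(s\sqrt{|h|^2-f^2}+if\Big),\qquad-1\le s\le1 .
\end{equation}
Its end points $s=\pm1$ lie on the unit circle. We realize an interior point by distributing the oscillators between the two end points.

We first remove the rotation symmetry. Let $h=Tm$ and $\ell(k)=\langle k,ih\rangle$. Let $B$ and $b$ be the derivatives in $h$ and $f$ of either $Z$ or $Z_0$, at a point of smoothness representing $m$. Differentiating $\Im(Z\bar h)=f$ gives
\begin{equation}\label{diffZ}
\Im(Bk\,\bar h+m\bar k)=0,\qquad\Im(b\bar h)=1 .
\end{equation}
Put $\Lambda k=Bk+b\,\ell(k)$. We claim that
\begin{equation}\label{gauge}
\ker(I-TB)=\R\,ih\quad\Longrightarrow\quad I-T\Lambda\text{ is invertible on }L^2\text{ and on }C[0,1].
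\end{equation}
Indeed, let $k=T\dot m$ with $\dot m=\Lambda k$. By \eqref{diffZ}, $\ell(k)=\Im(\dot m\,\overline{Tm}+m\,\overline{T\dot m})$, and the right side has integral zero. So $\ell(k)=0$ and $k\in\R\,ih$, which forces $k=0$. The Fredholm alternative gives \eqref{gauge}.

\begin{lem}\label{lem:persist}
Let $f\in X$, and let $h$ be continuous with $|f|<|h|$. Let $s$ be real and measurable with $|s|\le1$. Suppose that $h=TZ(h,f,s)$ and that $B=\partial_hZ(h,f,s)$ satisfies $\ker(I-TB)=\R\,ih$. Let $f_n\in\R^n$ have mean zero and converge uniformly to $f$. Then for all large $n$, almost surely in the diluted case, there is $z_n$ with
\[
|z_n|=1,\qquad\Phi_n(z_n)=f_n,\qquad\|\hat T_nz_n-h\|_\infty\to0 .
\]
If $s\equiv1$, then $z_n\to Z(h,f,1)$ uniformly.
\end{lem}

\begin{proof}
\emph{Step 1: signs.} Let $h_n$ and $s_n$ be the cell averages of $h$ and $s$. Choose independent signs $\sigma_n\in\{\pm1\}^n$ with mean $s_n$, and put $z_n^0=Z(h_n,f_n,\sigma_n)$. Since $Z$ is affine in $s$, the mean of $z_n^0$ converges to $Z(h,f,s)$ in $L^1$. By Hoeffding's inequality, a union bound over the rows of $T_n$, and \eqref{conv}, almost every choice satisfies
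\[
\sigma_n\rightharpoonup s,\qquad\|T_nz_n^0-h_n\|_\infty\to0 .
\]
Fix such a choice, before any dilution. Let $B_n,b_n$ be the derivatives of $Z$ at $(h_n,f_n,\sigma_n)$, and put $\Lambda_n=B_n+b_n\ell$. These operators are uniformly bounded and converge to $\Lambda$ in the weak operator topology.

\emph{Step 2: the linear estimate.} Let $S$ be a real $n\times n$ matrix with $\|S-T_n\|_{2\to2}\le\eps_n$, extended by zero to the orthogonal complement of the step functions. All estimates are uniform in $S$. Put $\mathcal K_n=S\Lambda_n$ and $\mathcal K=T\Lambda$. As $T$ is compact, $\|T(\Lambda_n-\Lambda)T\|\to0$. Hence $\|(\mathcal K-\mathcal K_n)\mathcal K_n\|\to0$. By \eqref{gauge} and the identity
\[
\big(I+(I-\mathcal K)^{-1}\mathcal K_n\big)(I-\mathcal K_n)=I+(I-\mathcal K)^{-1}(\mathcal K-\mathcal K_n)\mathcal K_n,
\]
the operators $I-\mathcal K_n$ have uniformly bounded inverses for large $n$.

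\emph{Step 3: a truncated equation.} For $(k,\nu)\in\C\times\R$ consider, in each cell, the remainder
\[
Z(h_n+k,f_n+\nu,\sigma_n)-z_n^0-B_nk-b_n\nu .
\]
Multiply it by a cutoff that equals $1$ for $|(k,\nu)|\le\eps$ and $0$ for $|(k,\nu)|\ge2\eps$. The result $R_n$ has Lipschitz constant $O(\eps)$. For $k\in\C^n$ put
\[
Y_n(k)=z_n^0+\Lambda_nk+R_n(k,\ell(k)).
\]
Then $Y_n$ is uniformly Lipschitz in $L^2$, and $\|Y_n(k)\|_\infty\le1+C\|k\|_\infty$. Fix $\eps$ small. By Step~2 and the contraction principle, $k\mapsto k+h_n-SY_n(k)$ is a bijection of $\C^n$ whose inverse is uniformly Lipschitz in $L^2$. Let $k(S)$ be its zero, and let $y(S)=Y_n(k(S))$. Then $\|k(S)\|_2\le C\|Sz_n^0-h_n\|_2\to0$. So $\|y(S)-z_n^0\|_2\to0$, and \eqref{conv} gives
\begin{equation}\label{ksup}
\|k(S)\|_\infty\le o(1)+\|(S-T_n)y(S)\|_\infty .
\end{equation}

\emph{Step 4: the uniform estimate.} Put $k=k(\hat T_n)$ and $y=y(\hat T_n)$. In the dense case \eqref{ksup} already gives $\|k\|_\infty\to0$. In the diluted case, let $\Delta^j$ be $\Delta$ with its $j$th row and column set to zero. Put $y^j=y(T_n+\Delta^j)$ if $\|\Delta^j\|\le\eps_n$, and $y^j=0$ otherwise. Then $y^j$ is independent of the $j$th row of $\Delta$. By \eqref{Bernstein}, with probability $1-O(n^{-2})$, for all $j$ we have
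\[
\|\Delta^j\|\le\|\Delta\|\le\eps_n,\qquad|(\Delta y^j)_j|\le\eps_n\|y^j\|_\infty .
\]
Let $|\cdot|_E$ be the unnormalized Euclidean norm. It is a multiple of the $L^2$ norm and dominates the supremum norm. The Lipschitz bounds of Step~3 give
\[
|y-y^j|_E\le C|(\Delta-\Delta^j)y^j|_E\le C\big(|(\Delta y^j)_j|+\eps_n|y^j_j|\big)\le C\eps_n\|y^j\|_\infty .
\]
Hence $\|y^j\|_\infty\le2\|y\|_\infty$ for large $n$, and
\[
|(\Delta y)_j|\le|(\Delta y^j)_j|+\eps_n|y-y^j|_E\le C\eps_n(1+\|k\|_\infty).
\]
Now \eqref{ksup} and the Borel--Cantelli lemma give $\|k\|_\infty\to0$ almost surely.

So in both cases the cutoff is inactive for large $n$. The vector $z_n=y=Z(h_n+k,f_n+\ell(k),\sigma_n)$ has modulus one and field $h_n+k$. Thus $\Phi_n(z_n)=f_n+\ell(k)$, and integration gives $\ell(k)=0$. If $s\equiv1$ then $\sigma_n\equiv1$, and the last assertion follows.
\end{proof}

\subsection{The Two Bounds}\label{sec:bounds}

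Suppose that $K_n\Phi_n(z_n)=\Omega_n$ and $|z_n|=1$, with $K_n\to K<\infty$ along a subsequence. Pass to a weak limit $z_n\rightharpoonup m$. Then $|m|\le1$, and $\hat T_nz_n\to Tm$ in $L^2$. Hence $K\Phi(m)=\Omega$. In particular $K>0$ and $K\ge\Kc$, which is the lower bound.

For the upper bound, let $m$ be regular with $\Phi(m)=\Omega$, and let $K>\|m\|_\infty^2$. Then $|\Omega|/K<|h|/\sqrt K$, and $m/\sqrt K=Z(h/\sqrt K,\Omega/K,s)$ for some $|s|\le1$. In the notation of \eqref{B0}, with $\kappa=1/K$, the derivative of $Z$ at this point is
\[
B_\kappa k=B_0k+\frac{e^{i\psi}}\varrho\,\frac{\kappa\mu\beta^2}{1-\kappa\beta^2}\,k_1 .
\]
After complexification, $TB_\kappa$ is an analytic family of compact operators on the disc $|\kappa|<\|m\|_\infty^{-2}$. For such a family, $\dim\ker(I-TB_\kappa)$ equals its minimum outside a discrete set \cite[Ch.~I, Theorem~5.1]{GK}. The kernel always contains $ih$, and it is one-dimensional at $\kappa=0$. So Lemma~\ref{lem:persist}, with $f_n=\Omega_n/K$, applies for values of $K$ arbitrarily close to $\|m\|_\infty^2$. This proves $\limsup\Kn\le\Kr$.

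\begin{rmk}\label{rmk:pure}
Steps 1--3 of Lemma~\ref{lem:persist} also work on $L^2$ with $S=T_n=T$, $h_n=h$ and $f_n=f$. Here $Tz_n^0\to h$ uniformly because $T$ is compact. So \eqref{Graphon} has states at couplings arbitrarily close to $\Kr$.
\end{rmk}

\subsection{Generic Frequency Profiles}

\begin{lem}\label{lem:dense}
Regular functions are dense in the open set $\mathcal U=\{m\in C[0,1]:Tm\text{ has no zeros}\}$.
\end{lem}

\begin{proof}
Consider the smooth map $\Xi(m)=(\mu,f)$, with $f=\Phi(m)$, from $\mathcal U$ to pairs of real continuous functions. Differentiating $m=Z_0(Tm,f,\mu)$ gives
\[
(I-B_0T)\dot m=e^{i\psi}(\dot\mu+i\dot f/\varrho).
\]
So $D\Xi$ is Fredholm of index zero, and $T$ maps its kernel isomorphically onto $\ker(I-TB_0)$. In a given open subset of $\mathcal U$, choose $m$ so that the dimension $d$ of this kernel is minimal. Then the dimension equals $d$ near $m$. We must show that $d=1$.

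By Lyapunov--Schmidt reduction, $\Xi$ has the local form $(a,b)\mapsto(a,G(a,b))$ with $b\in\R^d$. Constancy of the kernel dimension forces $\partial_bG=0$. So the level set $\mathcal L$ of $\Xi$ through $m$ is locally a $d$-dimensional manifold, and the range $R$ of $D\Xi$ is the same subspace of codimension $d$ at all of its points.

The one-form $\int(\mu\,d\varrho+f\,d\psi)=\langle m,T\,dm\rangle$ is the differential of $\frac12\langle m,Tm\rangle$. Hence any two variations satisfy
\[
\int(\dot\mu\,\varrho'+\dot f\,\psi')=\int(\mu'\dot\varrho+f'\dot\psi).
\]
If $\dot m$ is tangent to $\mathcal L$, the left side vanishes. So $(\dot\varrho,\dot\psi)$ lies in the space $R^\perp$ of continuous pairs orthogonal to $R$, which is fixed and has dimension at most $d$. The map $\dot m\mapsto(\dot\varrho,\dot\psi)$ is injective on tangent vectors, since $\dot m=B_0T\dot m$. Therefore $(\varrho,\psi)$ maps $\mathcal L$ onto a neighbourhood of $(\varrho,\psi)$ in the affine space $(\varrho,\psi)+R^\perp$, and $\dim R^\perp=d$.

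Take $(\varrho_1,\psi_1)\in R^\perp$. For small real $\tau$ we have shown that
\begin{equation}\label{line}
(\varrho+\tau\varrho_1)e^{i(\psi+\tau\psi_1)}=T\Big[\Big(\mu+\frac{if}{\varrho+\tau\varrho_1}\Big)e^{i(\psi+\tau\psi_1)}\Big].
\end{equation}
Since $|\varrho+\tau\varrho_1|\ge\varrho\,\Im\tau/|\tau|$, the identity extends analytically to $\Im\tau>0$. Put $\tau=t+i$, divide by $t$, and let $t\to\infty$. The right side tends to zero by dominated convergence. The modulus of the left side tends to $|\varrho_1|e^{-\psi_1}$. So $\varrho_1=0$, and \eqref{line} holds for all real $\tau$. Multiply it by $e^{-i\tau\psi_1(x)}$ and average over long intervals of $\tau$. This gives
\[
0\ne h(x)=\int_{\{y:\,\psi_1(y)=\psi_1(x)\}}W(x,y)m(y)\,dy .
\]
Thus every nonempty level set of $\psi_1$ has positive measure. So $\psi_1$ takes countably many values, and being continuous it is constant. Hence $d=1$.
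\end{proof}

\begin{proof}[Proof of (a)]
First, $\Kr$ is upper semicontinuous on $X$. To see this, let $m$ be regular with $\Phi(m)=\Omega$. By \eqref{gauge} and the implicit function theorem, the equation
\[
h'=TZ_0(h',\Omega'+\ell(h'),\mu)
\]
has a solution $h'$ near $h$ for each $\Omega'\in X$ near $\Omega$. Integration shows as before that $\ell(h')=0$. So $\Phi(m')=\Omega'$ for some $m'$ uniformly near $m$, and $m'$ is regular because the kernel dimension is upper semicontinuous. By Baire's theorem, the continuity points of $\Kr:X\to[0,\infty]$ form a residual set.

Next we use the classical category argument for nowhere differentiable functions. Let $F_M$ be the set of $\Omega\in X$ for which there is $x_0$ with
\[
|\Omega(x)|\le M\|W(x,\cdot)-W(x_0,\cdot)\|_1\quad\text{for all }x.
\]
This set is closed. Given $\Omega$ and $a>0$, choose $N$ so that, whenever $|x-x'|\le1/N$, both $|\Omega(x)-\Omega(x')|$ and $M\|W(x,\cdot)-W(x',\cdot)\|_1$ are less than $a/2$. Then $\Omega+a\cos(2\pi Nx)$ oscillates by more than $a$ on every interval of length $1/N$, so it is not in $F_M$. Thus $F_M$ is nowhere dense.

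Let $\Omega$ be a continuity point of $\Kr$ outside $\bigcup_{M\in\mathbb N}F_M$. We may assume $\Kc<\infty$. Let $m$ be a minimizer in \eqref{Kcrit}. If its field vanished at some $x_0$, then $\Omega$ would lie in $F_M$ for $M\ge\Kc$. So the field has no zeros, and $\beta=\Omega/\varrho$ is continuous. Approximate $\mu$ in $L^1$ by continuous functions $\mu_k$ with $\mu_k^2+\beta^2\le\Kc$, and put $m_k=(\mu_k+i\beta)e^{i\psi}$. Then $Tm_k\to h$ and $\Phi(m_k)\to\Omega$ uniformly. By Lemma~\ref{lem:dense} there are regular $m_k'$ with $\|m_k'-m_k\|_\infty\to0$. Hence
\[
\Kr(\Omega)=\lim_k\Kr(\Phi(m_k'))\le\limsup_k\|m_k'\|_\infty^2\le\Kc .\qedhere
\]
\end{proof}

\subsection{Graphons Close to Rank One}

\begin{proof}[Proof of (b)]
Put $\mathcal Pg=\int gw/\int w$, $\tilde w=w\int w$, and $\omega=\|\Omega/\tilde w\|_\infty$. Then $|Tg/\tilde w-\mathcal Pg|\le\eps_0\|g\|_\infty$. The map $y\mapsto(yT1-Ty)/\tilde w$ preserves the real continuous functions with $\mathcal Py=0$, and on them it is within $2\eps_0$ of the identity. So $yT1-Ty=\Omega$ has a solution with $\|y\|_\infty\le2\omega$. The function $\sqrt{2\omega}+iy/\sqrt{2\omega}$ is admissible in \eqref{Kcrit}, and therefore $\Kc\le4\omega$.

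A minimizer $m$ satisfies $\|m\|_\infty^2\le4\omega\le4\|m\|_\infty\|Tm/\tilde w\|_\infty$. Regularity is invariant under scaling and rotation, so we may assume $\|m\|_\infty=1$ and $\mathcal Pm\ge\frac14-\eps_0$. Then $\varrho\asymp\tilde w$ and $\psi=O(\eps_0)$.

Let $k=T\dot m$ with $\dot m=B_0k$. Subtracting a real multiple of $ih$ from $k$, we may assume that $\mathcal P\dot m$ is real. Then $k_2/\varrho=O(\eps_0\|\dot m\|_\infty)$. By \eqref{B0}, $\Re\dot m=O(\eps_0\|\dot m\|_\infty)$, and so the same bound holds for $\mathcal P\dot m$ and for $k/\varrho$. Using \eqref{B0} again gives $\|\dot m\|_\infty\le C\eps_0\|\dot m\|_\infty$. For small $\eps_0$ this forces $k=0$, so $m$ is regular.
\end{proof}

\section{Proof of Theorem~\ref{thm:counter}}

We arrange four groups of oscillators whose phases must surround the origin. A further family of oscillators then has a field that must vanish somewhere.

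\subsection{Construction}

Let $\delta>0$ be small and put $\lambda=1/20$. Split $[0,1]$ into an interval $J_0$ of length $\delta$ and intervals $J_1,\dots,J_5$ of equal length. For $1\le k\le4$, let $\chi_k$ be continuous and supported in $J_k$, with $0\le\chi_k\le\frac12$ and $\int\chi_k=\lambda$. Let $0\le\chi_0\le1$ be continuous, supported in $J_0$, and equal to $1$ on a subinterval $J$.

Let $\zeta$ be a continuous map from $J_0$ to the closed unit disc. On $J$ we take $\zeta=ae^{2\pi ib}$, where $(a,b)$ is Hilbert's curve. This curve carries normalized Lebesgue measure to the uniform measure on the unit square. With $(f\odot g)(x,y)=f(x)g(y)+g(x)f(y)$, set
\[
\pi_k=\tfrac12\chi_0\big(1+\Re(i^{-k}\zeta)\big),\qquad W=\delta+\sum_{k=1}^3\chi_k\odot\chi_{k+1}+\sum_{k=1}^4\pi_k\odot\chi_k .
\]
This is a continuous positive graphon, and $\sum_k\pi_ki^k=\chi_0\zeta$.

Define $m=i^k$ on $J_k$ for $1\le k\le4$. On $J_0$ put $m=i\zeta/|\zeta|$, with $m=1$ where $\zeta=0$. On $J_5$ choose $|m|=1$ so that $\int m=0$. Put $\Omega=\Phi(m)$, so that $m$ is a state at $K=1$. Then $\Omega=\lambda\chi_0|\zeta|$ on $J_0$ and $\Omega=0$ on $J_5$, while on $J_k$ it is a constant multiple of $\chi_k$. So $\Omega\in X$, and direct computation gives
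\begin{equation}\label{flux}
\int_{J_1\cup\dots\cup J_k}\Omega=-\lambda^2+O(\delta),\qquad k=1,2,3.
\end{equation}

\subsection{Absence of States}

Let $\bar\omega$ be the mean of the sampled frequencies, and put $\zeta_j=\zeta(x_j)$. With probability tending to one, every $\zeta^0$ in the disc admits a point $x_j\in J$ with
\begin{equation}\label{net}
|\zeta_j-\zeta^0|\le\tfrac14|\zeta_j|+2n^{-2/3}.
\end{equation}
To see this, cut each annulus $2^{-l-1}<|\zeta|\le2^{-l}$ with $2^{-l}\ge n^{-2/3}$ into a fixed number of polar rectangles of equal measure and diameter at most $2^{-l-3}$. Add the remaining central disc. Each of these $O(\log n)$ cells has probability at least $cn^{-2/3}$, so with probability tending to one each contains a sample point.

Suppose that $z$ is a state at some $K\le1+\delta$, and put $a_k=(\lambda n)^{-1}\sum_j\chi_k(x_j)z_j$. On an event of probability tending to one, which depends only on the sample, we have $|a_k|\le1+\delta$ and the empirical version of \eqref{flux} holds. Sum the equations over the vertices in $J_1\cup\dots\cup J_k$. Internal edges cancel, and we obtain $\Im(a_{k+1}\bar a_k)\ge1-O(\delta)$ for $k=1,2,3$. After a rotation, $a_k=i^k+O(\sqrt\delta)$.

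Up to an error of at most $1/n$, the field at a vertex $x_j\in J$ is $\mathcal A(\zeta_j)$, where
\[
\mathcal A(\zeta)=\frac\lambda2\sum_{k=1}^4\big(1+\Re(i^{-k}\zeta)\big)a_k+\frac\delta n\sum_lz_l .
\]
The coefficients of this real affine map are within $O(\sqrt\delta)$ of those of $\zeta\mapsto\lambda\zeta$. For small $\delta$ it therefore has a zero $\zeta^0$ in the disc, and $|\mathcal A(\zeta)|\le2\lambda|\zeta-\zeta^0|$. The equation at the vertex given by \eqref{net} yields
\[
\lambda|\zeta_j|-\bar\omega\le4\lambda|\zeta_j-\zeta^0|+2/n\le\lambda|\zeta_j|+n^{-2/3}
\]
for large $n$. So a state can exist only if $\bar\omega\ge-n^{-2/3}$. By the central limit theorem, this fails with probability tending to $\frac12$. \qed

\section{Proof of Theorem~\ref{thm:local}}

\subsection{Persistence of the End Point}

\begin{lem}\label{lem:stable}
Let $|z|=1$ and $f=\Phi(z)\in X$, and suppose that $H\ge c>0$ on functions of mean zero. Let $f_n\to f$ be as in Lemma~\ref{lem:persist}. Then for large $n$, almost surely in the diluted case, there are stable solutions of $\Phi_n(z_n)=f_n$ with $z_n\to z$ uniformly. Their linearizations satisfy $\|H_n-H\|_{2\to2}\to0$.
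\end{lem}

\begin{proof}
As $H-Q$ is compact, $Q\ge c$ almost everywhere. So, with $h=Tz$, we have $|h|^2-f^2=Q^2\ge c^2$ and $z=Z(h,f,1)$. Suppose that $k=TBk$. Since $|Z(\cdot,\cdot,1)|=1$, we have $Bk=izv$ for a real function $v$. The first identity in \eqref{diffZ} then reads $Hv=0$. So $v$ is constant and $k\in\R\,ih$. Lemma~\ref{lem:persist} now gives solutions $z_n$ such that $z_n$ and $\hat T_nz_n$ converge uniformly. Together with $\|\hat T_n-T\|_{2\to2}\to0$, this gives $\|H_n-H\|_{2\to2}\to0$, and hence stability.
\end{proof}

\begin{lem}\label{lem:compact}
Let $z_n$ be semistable states at couplings $K_n\to K<\infty$. Suppose that $z_n\rightharpoonup m$ and that $Tm$ has no zeros. Then $m$ is a semistable state at $K$, and $z_n\to m$ in $L^2$. In the dense case the convergence is uniform.
\end{lem}

\begin{proof}
By \S\ref{sec:bounds}, $K>0$ and $h_n=\hat T_nz_n\to Tm$ in $L^2$. The diagonal of $H_n$ is nonnegative, so $\Re(z_n\bar h_n)\ge0$. Hence $z_n=Z(h_n,\Omega_n/K_n,1)$ wherever $h_n\ne0$. The function $Z(\cdot,\cdot,1)$ is continuous on $\{|f|\le|h|,\ h\ne0\}$. So $z_n\to m=Z(Tm,\Omega/K,1)$ in measure, and hence in $L^2$. Testing $H_n\ge0$ on the cell averages of a bounded function $v$ gives $\langle v,Hv\rangle\ge0$. In the dense case, \eqref{conv} shows that $h_n\to Tm$ uniformly, and so $z_n\to m$ uniformly.
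\end{proof}

Shrink $\delta$ in Hypothesis~\ref{hyp2} below $K^*$ and $\min|Tz^*|$, and let $0<\eps<\delta$. We claim that there is $\eta\in(0,\eps)$ such that, for large $n$, every semistable state with $\dist(z,z^*)\le\delta$ and $K^*-\delta\le K\le K^*+\eta$ satisfies
\begin{equation}\label{trap}
\dist(z,z^*)<\eps,\qquad K>K^*-\eps .
\end{equation}
In the dense case we claim also that a rotation of $z$ is uniformly within $\eps$ of $z^*$.

Otherwise take counterexamples with $n\to\infty$ and $\eta\to0$, rotated so that $\|z_n-z^*\|_2\le\delta$. Any weak limit $m$ has $\|Tm-Tz^*\|_\infty\le\delta$, so its field has no zeros. By Lemma~\ref{lem:compact} and Hypothesis~\ref{hyp2}(ii), along a subsequence the states converge to a rotation of $z^*$ and the couplings converge to $K^*$. This contradiction proves the claim.

By Hypothesis~\ref{hyp2}(i) and Lemma~\ref{lem:stable}, for large $n$ there is a stable state with $\dist(z,z^*)<\eps$ and $|K-K^*|<\eta$. Continue it by the implicit function theorem towards smaller $K$, for as long as it is stable. By continuity, the branch cannot leave the region \eqref{trap}. So it ends at some $K_n^*\in[K^*-\eps,K^*+\eps]$. Let $z_n^*$ be a limit point of the branch there. This state is not stable, since otherwise the branch would continue. Letting $\eps\to0$ slowly with $n$ proves the convergence statements.

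\subsection{Almost Every Loss of Stability Is a Saddle-Node}

The following result, valid for every finite graph, completes the proof.

\begin{prop}\label{prop:hopf}
Fix a symmetric nonnegative matrix $A$. Let $\mathcal S$ be the open set of phase configurations, modulo rotation, at which $H$ is positive definite on vectors of mean zero. For almost every mean-zero vector $\omega$, every solution of $K\Phi_n(e^{iu})=\omega$ with $K>0$ and $u\in\partial\mathcal S$ is a nondegenerate saddle-node.
\end{prop}

\begin{proof}
The configurations form a flat torus of dimension $n-1$. The set $\mathcal S$ is semialgebraic in the coordinates $e^{i(u_j-u_1)}$. Hence \cite{BCR} $\partial\mathcal S$ is the union of a part $\Gamma$, near each point of which $\partial\mathcal S$ is a smooth hypersurface, and finitely many manifolds of dimension at most $n-3$. By Sard's theorem, almost every $\omega$ is a regular value of $(u,K)\mapsto K\Phi_n(e^{iu})$ on the product of each of these pieces with $(0,\infty)$.

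For such an $\omega$, a solution with $u\in\partial\mathcal S$ lies in $\Gamma$. Moreover $H(T_u\Gamma)\oplus\R\omega$ is the whole space of mean-zero vectors. On that space $H$ is singular. So its kernel is a line $\R v$ transverse to $\Gamma$, and $\omega\notin\operatorname{ran}H=v^\perp$. This is the first condition in \eqref{SN}.

Let $\lambda$ be the least eigenvalue of $H$ on mean-zero vectors. It is simple, hence smooth, near $u$. It vanishes on $\Gamma$ and is positive on at least one side of $\Gamma$. For a fixed unit vector $w$ of mean zero, $\langle w,Hw\rangle$ is a linear combination of the functions $\cos(u_j-u_k)$. Its Laplacian in the phases is therefore $-2\langle w,Hw\rangle$. If $w$ is the eigenvector at a given point, then $\langle w,Hw\rangle$ touches $\lambda$ from above at that point. Consequently
\[
\sum_j\partial_{u_j}^2\lambda\le-2\lambda
\]
near $u$. So $\lambda$ is positive and superharmonic on one side of $\Gamma$. By Hopf's boundary point lemma \cite[Lemma~3.4]{GT}, its normal derivative at $u$ is not zero. As $v$ is transverse to $\Gamma$, normalizing $\|v\|_2=1$ gives
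\[
0\ne d\lambda(v)=-\frac1{2n^2}\sum_{j,k}A_{jk}\sin(u_j-u_k)(v_j-v_k)^3 .\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:ER}}\label{sec:proof4}

Divide the kernels by $p$ and multiply $K$ by $p$. Then $Tg=\int g$, and \eqref{conv} holds with $\|T_n\|_{1\to\infty}\le1/p$. Write $u^*=u_{q^*}$, $z^*=e^{iu^*}$ and $r=r(q^*)>0$.

Let $\eps>0$. By \S\ref{sec:bounds} and Lemmas~\ref{lem:ER} and~\ref{lem:compact}, there is $K'>\Kc$ such that, for large $n$, every semistable state with $K\le K'$ has a rotation satisfying
\begin{equation}\label{near}
\|z-z^*\|_\infty\le\eps .
\end{equation}
In this section $o(1)$ denotes a quantity that tends to zero as $\eps\to0$ and $n\to\infty$, uniformly over such states. The constants $c,C>0$ depend only on $p$ and $\Omega$. We write $H$ for the linearization of the finite network.

\subsection{A Positivity Lemma}

Let $z=e^{iu}$ be semistable and satisfy \eqref{near}. Write $h=T_nz=\varrho e^{i\psi}$ and $z=e^{i(\psi+\alpha)}$. Then, uniformly,
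\[
\varrho=r+o(1),\qquad\psi=o(1),\qquad\alpha=u^*+o(1),\qquad\cos\alpha\ge0 .
\]
For $v\in\R^n$ put
\[
D(v)=\int W_n(x,y)\sin(u(x)-u(y))(v(x)-v(y))\,dy,\qquad\xi+i\eta=e^{-i\psi}T_n(zv).
\]
Directly from the definitions,
\begin{equation}\label{HD}
Hv+iD(v)=z\,\overline{\big(vh-T_n(zv)\big)}=e^{i\alpha}(\varrho v-\xi+i\eta).
\end{equation}
Suppose that $Hv=\sigma\Phi_n(z)=\sigma\varrho\sin\alpha$ for a number $\sigma\ge0$. Put $E=D(v)+\sigma\varrho\cos\alpha$ and $Y=E\cos\alpha$. Then \eqref{HD} becomes
\begin{equation}\label{EY}
\varrho v=\xi+E\sin\alpha,\qquad Y=\eta+\sigma\varrho .
\end{equation}
Adding a constant to $v$ changes neither $E$ nor $\eta$. We normalize $v$ by $\Re\int zv=0$.

\begin{lem}\label{lem:positive}
Let $\eps$ be small and $n$ large. If $E\ge0$, then $\|v\|_1+\|\xi\|_\infty+\|Y\|_\infty+\sigma\le C\|E\|_1$. Moreover, for every set $S\subset\{\cos u^*\le\frac12\}$,
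\begin{equation}\label{positive}
Y\ge r^{-1}T_n\big(1_SE\sin^2\alpha\big)+c\|E\|_1 .
\end{equation}
In particular, if $E\ge0$ vanishes at some vertex, then $v$ is constant and $\sigma=0$.
\end{lem}

\begin{proof}
Put $N=\|v\|_1+\|E\|_1$. Then $|\xi|,|\eta|\le CN$. Integrating the second identity in \eqref{EY} gives $\sigma\le CN$, and so $Y\le CN$. The first identity now gives $|v\cos\alpha|\le CN$. Since $\psi=o(1)$, we have uniformly
\[
\xi=T_n(v\cos\alpha)+o(N),\qquad\eta=T_n(v\sin\alpha)+o(N).
\]
The normalization gives $\int v\cos\alpha=o(N)$. As $\|T_n-T\|_{2\to2}\to0$, it follows that $\|\xi\|_2=o(N)$. By \eqref{EY}, $\|v\|_1\le C\|E\|_1+o(N)$. So $N\le C\|E\|_1$, which proves the first assertion. With $P=E\sin^2\alpha\ge0$, we also obtain
\begin{equation}\label{YP}
Y=r^{-1}T_nP+\sigma\varrho+o(N)\quad\text{uniformly}.
\end{equation}

Since $E\le P+Y$, formula \eqref{YP} implies $\|P\|_1+\sigma\ge cN$. Let $\phi_0=\sin^2u^*$. We have $T_n\phi_0\to\int\phi_0>0$ uniformly. Integrating \eqref{YP} against $\phi_0$ therefore gives $\int Y\phi_0\ge cN$. Next, $E\ge Y\ge0$ gives
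\begin{equation}\label{PY}
P\ge Y\phi_0-o(N).
\end{equation}
Insert this in \eqref{YP}, and use $\|Y\phi_0\|_2\le CN$. We find that
\[
Y\ge r^{-1}T_n(Y\phi_0)-o(N)\ge cN-e,\qquad\text{where }\|e\|_2=o(N).
\]

Finally, put $\phi_1=\phi_0\,(\cos u^*-\frac12)_+$. This function vanishes on $S$. It is not identically zero, because $\Omega\in X\setminus\{0\}$ takes arbitrarily small nonzero values. By \eqref{PY}, $1_{S^c}P\ge(cN-e)\phi_1-o(N)$. Applying $T_n$ and using \eqref{conv}, we get $T_n(1_{S^c}P)\ge cN$ everywhere, with a smaller constant $c$. Now \eqref{YP} gives \eqref{positive}.
\end{proof}

\subsection{The Kernel at the End of the Branch}

Write $K'=1/\gamma(q')$ with $q'>q^*$. By Lemma~\ref{lem:stable}, for large $n$ there is a stable state at $K'$ close to $\exp(iu_{q'})$. Continue it towards smaller $K$ until it loses stability at some $K_n^*>0$. The whole branch satisfies \eqref{near} after rotation. Along it, solve $Hv=\Phi_n(z)$, which is the case $\sigma=1$.

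At $K'$, Lemma~\ref{lem:stable} and \eqref{tan} show that $v$ converges in $L^2$, modulo constants, to a positive multiple of $\tan u_{q'}$. So $\eta$ converges uniformly to a positive multiple of $\int\sin u_{q'}\tan u_{q'}>0$. By \eqref{EY}, $E>0$ at $K'$ for large $n$. The vector $E$ varies continuously along the branch. By Lemma~\ref{lem:positive}, it cannot acquire a zero while it is nonnegative. So $E>0$ on the whole branch.

Rescale $(v,\sigma)$ so that $\|E\|_1=1$, and let $K\downarrow K_n^*$ along a sequence. By the bounds in Lemma~\ref{lem:positive}, we obtain a limit $(z,v,\sigma)$ with $E\ge0$ and $\|E\|_1=1$. The state $z$ is semistable but not stable.

Let $w\in\ker H$ be nonconstant. Lemma~\ref{lem:positive} shows that $D(w)\not\equiv0$. So there is $\tau\in\R$ such that $E+\tau D(w)$ is nonnegative and has a zero. Applied to $(v+\tau w,\sigma)$, the lemma shows that $\sigma=0$ and that $v+\tau w$ is constant. Since $E\not\equiv0$, the vector $v$ is not constant. We conclude that
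\begin{equation}\label{kernel}
\ker H=\operatorname{span}\{1,v\},\qquad D:=D(v)=E>0,\qquad\int D=1 .
\end{equation}

\subsection{A Certificate for the Global Threshold}\label{sec:cert}

For $y\in\C^n$ define the Hermitian form
\[
\mathcal B(y)=\int D|y|^2-2\int v\,\Phi_n(y).
\]
Its matrix is $y\mapsto Dy-i\big(vT_ny-T_n(vy)\big)$. By \eqref{HD} and $Hv=0$, we have $vh-T_n(zv)=-iDz$. So $z$ lies in the kernel of this matrix.

\begin{lem}\label{lem:cert}
If $\eps$ is small and $n$ is large, then $\mathcal B\ge0$, with kernel $\C z$.
\end{lem}

\begin{proof}
Since $\int z\ne0$, it suffices to show that $\mathcal B(y)>0$ when $y\ne0$ and $\int y=0$. By Lemma~\ref{lem:positive} and \eqref{EY},
\[
c\le Y\le C,\qquad D\ge c,\qquad\cos\alpha>0,\qquad|v|\le C+D/\varrho .
\]
Let $M$ be a large constant, and put
\[
S=\{D>M\},\qquad a^2=\int_SD|y|^2,\qquad b^2=\int_{S^c}D|y|^2 .
\]
Below, $\kappa$ denotes quantities that are arbitrarily small when $M$ and $n$ are large and $\eps$ is small.

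On $S$ we have $\cos\alpha=Y/D\le C/M$. So $S\subset\{\cos u^*\le\frac12\}$, and on $S$ we have $\sin^2\alpha\ge1-\kappa$ and $|v|\le(1+\kappa)D/r$. From \eqref{positive} and $Y\le C$ we get
\begin{equation}\label{slack}
r^{-1}T_n(1_SD)\le(1+\kappa)(1-c_1)Y,
\end{equation}
where $c_1\in(0,1)$ does not depend on $M$. The Cauchy--Schwarz inequality with weight $\cos\alpha$ gives
\[
|T_n(1_{S^c}y)|^2\le T_n(\cos\alpha)\,T_n\big(1_{S^c}|y|^2/\cos\alpha\big),\qquad T_n(\cos\alpha)=r+o(1).
\]
Multiply by $1_SD/r^2$ and integrate. Using the symmetry of $T_n$, \eqref{slack}, and $Y/\cos\alpha=D$, we obtain
\[
r^{-2}\int_SD\,|T_n(1_{S^c}y)|^2\le(1+\kappa)(1-c_1)b^2 .
\]
Also $\|T_n(1_Sy)\|_\infty\le C\int_S|y|\le CM^{-1/2}a$, and $\int_SD\le1$. Therefore
\[
2\int_S|v||y||T_ny|\le2(1+\kappa)\,a\big(\sqrt{1-c_1}\,b+\kappa a\big)\le(1-c_1/3)(a^2+b^2),
\]
once $M$ is fixed large enough and $\eps$ small enough.

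On $S^c$ we have $|v|\le CM$. Since $\int y=0$, we have $T_ny=(T_n-T)y$. So
\[
2\int_{S^c}|v||y||T_ny|\le CM\,\|T_n-T\|_{2\to2}\,(a^2+b^2).
\]
For large $n$, the two bounds together give $\mathcal B(y)\ge\frac14c_1(a^2+b^2)>0$.
\end{proof}

We can now finish the proof. From $\mathcal B(z)=0$ and \eqref{kernel} we get $2\int v\,\Omega_n=K_n^*>0$. If $y$ is any state, at any coupling $K$, then
\[
0\le\mathcal B(y)=1-K_n^*/K .
\]
Hence $K\ge K_n^*$, with equality only if $y$ is a rotation of $z$. Thus $\Kn=K_n^*$, and the state at $\Kn$ is unique up to rotation.

As $v$ is not constant, Lemma~\ref{lem:cert} also gives
\[
0<2\mathcal B(ivz)=\frac{d^2}{d\tau^2}\Big|_{\tau=0}\mathcal B(ze^{i\tau v})=\iint W_n(x,y)\sin(u(x)-u(y))(v(x)-v(y))^3\,dx\,dy .
\]
With \eqref{kernel}, this verifies \eqref{SN} and proves (ii). Part (iii) follows from the lower bound of \S\ref{sec:bounds}, the inequality $\Kn\le K'$, and \eqref{near}, since $\eps$ and $K'-\Kc$ can be taken arbitrarily small.

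For (i), the branch supplies stable states for $\Kn<K\le K'$. Suppose that, for infinitely many $n$, there were no stable state at some $K_n\ge K'$. Pass to a subsequence with $1/K_n\to t\in[0,1/K']$. Apply Lemma~\ref{lem:stable} with $f_n=\Omega_n/K_n$ to the stable state $\exp(iu_q)$ with $q>q^*$ and $\gamma(q)=t$, or to $z\equiv1$ if $t=0$. This gives a contradiction. \qed

\section{Discussion}\label{sec:disc}

The results separate three questions that are treated together in \cite{BH}. The location of the threshold is governed by the relaxed problem \eqref{Kcrit}. The persistence of the end of a stable branch is a matter of compactness. The type of the finite bifurcation is decided by the finite network, through Proposition~\ref{prop:hopf} or Lemma~\ref{lem:cert}. None of these requires a spectral gap at the bifurcation point of the continuum equation.

Several questions remain open. The obstruction in Theorem~\ref{thm:counter} is a zero of the field that cannot be removed, and our example uses a space-filling curve. We do not know whether $\Kn\to\Kc$ for every $\Omega$ when $W$ is positive and Lipschitz. Nor do we have a counterexample with $W>0$ for the simple graphs $\mathbb G(n,W)$, whose edge noise has the same order as the fluctuation that we exploit.

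Our saddle-nodes come with a second, unstable branch only locally. We do not claim that it extends over an interval of couplings independent of $n$, as is asserted in \cite{BH} in the presence of a gap. For sparse Erd\H{o}s--R\'enyi graphs we have shown that the saddle-node and the global threshold have the same limit, but not that they coincide for finite $n$. Finally, we have not treated rates of convergence or average degrees of exact order $\log n$.

\appendix
\section{Sampled Networks}\label{app}

Let $\Omega$ and $W$ be as in Hypothesis~\ref{hyp1}, and consider $\mathbb H(n,W)$. By the Glivenko--Cantelli theorem, $\max_j|x_j-j/n|\to0$. This gives $\|\Omega_n-\Omega\|_\infty\to0$, also after centring. For a continuous kernel it gives $\|W_n-W\|_1\to0$. A general $W$ can be approximated in $L^1$ by a continuous graphon $W'$, and $\mathbb E\|W_n-W_n'\|_1\le\|W-W'\|_1$. So $\|W_n-W\|_\square\le\|W_n-W\|_1\to0$ in probability.

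For an interval $J$, the value of $T_n1_J$ on the $j$th cell differs by $o(1)$, uniformly in $j$, from $n^{-1}\sum_{k\ne j}W(x_j,x_k)1_J(x_k)$. Apply Hoeffding's inequality to the unordered sample, conditionally on one point, and take a union bound. This shows that the sum is within $o(1)$ of $T1_J(x_j)$ for all $j$, with probability tending to one. Since $T1_J$ is continuous, $\|T_n1_J-T1_J\|_\infty\to0$ in probability. The same limits for $\mathbb G(n,W)$ follow from \eqref{Bernstein} with $p_n=1$.

Intervals with rational end points suffice in Hypothesis~\ref{hyp1}. So every subsequence has a further subsequence along which the hypothesis holds almost surely. All our proofs apply along subsequences, and the conclusions follow in probability.

\begin{thebibliography}{99}\small
\bibitem{ABKSST} P.~Abdalla, A.~S.~Bandeira, M.~Kassabov, V.~Souza, S.~H.~Strogatz and A.~Townsend. Expander graphs are globally synchronizing. arXiv:2210.12788.
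\bibitem{An} P.~M.~Anselone. \emph{Collectively Compact Operator Approximation Theory and Applications to Integral Equations}. Prentice-Hall, 1971.
\bibitem{AFHSU} J.~Arches, E.~Fleurantin, M.~Holzer, S.~Sood and S.~Uddin. Predicting the occurrence of Braess paradox in the synchronization threshold of coupled oscillator systems. arXiv:2608.03594.
\bibitem{BBS} A.~S.~Bandeira, N.~Boumal and A.~Singer. Tightness of the maximum likelihood semidefinite relaxation for angular synchronization. \emph{Math. Program.} 163, 2017.
\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy. \emph{Real Algebraic Geometry}. Springer, 1998.
\bibitem{BH} J.~Bramburger and M.~Holzer. Capturing the critical coupling of large random Kuramoto networks with graphons. arXiv:2503.01589.
\bibitem{BHW} J.~J.~Bramburger, M.~Holzer and J.~Williams. Persistence of steady-states for dynamical systems on large networks. arXiv:2402.09276.
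\bibitem{BDP} J.~C.~Bronski, L.~DeVille and M.~J.~Park. Fully synchronous solutions and the synchronization phase transition for the finite-$N$ Kuramoto model. \emph{Chaos} 22, 2012.
\bibitem{CHHM} O.~Coss, J.~D.~Hauenstein, H.~Hong and D.~K.~Molzahn. Locating and counting equilibria of the Kuramoto model with rank one coupling. arXiv:1705.06568.
\bibitem{DB} F.~D\"orfler and F.~Bullo. On the critical coupling for Kuramoto oscillators. \emph{SIAM J. Appl. Dyn. Syst.} 10, 2011.
\bibitem{DCB} F.~D\"orfler, M.~Chertkov and F.~Bullo. Synchronization in complex oscillator networks and smart grids. \emph{Proc. Natl. Acad. Sci. USA} 110, 2013.
\bibitem{Er} G.~B.~Ermentrout. Synchronization in a pool of mutually coupled oscillators with random frequencies. \emph{J. Math. Biol.} 22, 1985.
\bibitem{GGA} A.~Garijo, S.~G\'omez and A.~Arenas. A convex-geometric framework for fully phase-locked states in the finite Kuramoto model. arXiv:2604.14772.
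\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. Springer, 2001.
\bibitem{GK} I.~C.~Gohberg and M.~G.~Krein. \emph{Introduction to the Theory of Linear Nonselfadjoint Operators}. AMS, 1969.
\bibitem{HN} P.~Hartman and L.~Nirenberg. On spherical image maps whose Jacobians do not change sign. \emph{Amer. J. Math.} 81, 1959.
\bibitem{Ja} S.~Janson. \emph{Graphons, Cut Norm and Distance, Couplings and Rearrangements}. NYJM Monographs 4, 2013.
\bibitem{Ku} Y.~Kuramoto. \emph{Chemical Oscillations, Waves, and Turbulence}. Springer, 1984.
\bibitem{LL} J.~Lavaei and S.~H.~Low. Zero duality gap in optimal power flow problem. \emph{IEEE Trans. Power Syst.} 27, 2012.
\bibitem{Ling} S.~Ling. On the critical coupling of the finite Kuramoto model on dense networks. arXiv:2004.03202.
\bibitem{MS} R.~E.~Mirollo and S.~H.~Strogatz. The spectrum of the locked state for the Kuramoto model of coupled oscillators. \emph{Physica D} 205, 2005.
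\bibitem{OS} B.~Ottino-L\"offler and S.~H.~Strogatz. Kuramoto model with uniformly spaced frequencies: finite-$N$ asymptotics of the locking threshold. arXiv:1512.02321.
\bibitem{Tr} J.~A.~Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} 12, 2012.
\bibitem{VM} M.~Verwoerd and O.~Mason. Global phase-locking in finite populations of phase-coupled oscillators. \emph{SIAM J. Appl. Dyn. Syst.} 7, 2008.
\bibitem{Y1} K.~Yagasaki. Bifurcations and stability of synchronized solutions in the Kuramoto model with uniformly spaced natural frequencies. arXiv:2501.02889.
\bibitem{Y2} K.~Yagasaki. Continuum limit of the Kuramoto model with random natural frequencies on uniform graphs. arXiv:2505.16213.
\bibitem{ZB} Y.~Zhong and N.~Boumal. Near-optimal bounds for phase synchronization. \emph{SIAM J. Optim.} 28, 2018.
\end{thebibliography}

\end{document}
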